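# A rigid Calabi–Yau threefold with non-real intermediate Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a simply connected projective rigid Calabi–Yau threefold whose intermediate Jacobian has a non-real $j$-invariant. This disproves the conjecture of Cecotti and Vafa that the $\theta$-angle of every rigid Calabi–Yau compactification is $0$ or $\pi$. The threefold is not birational to its complex conjugate, and no Calabi–Yau threefold in its deformation class has a real structure.

## §0. Introduction

By a Calabi–Yau threefold we mean a simply connected smooth complex projective threefold $X$ with a nowhere vanishing holomorphic $3$-form $\Omega$. It is *rigid* if $H^1(X,T_X)=0$ or, equivalently, if $b_3(X)=2$. The periods of $\Omega$ then form a lattice $\Lambda\subset\mathbb C$, and the intermediate Jacobian of $X$ is the elliptic curve
$$J(X)=\mathbb C/\Lambda\simeq\mathbb C/(\mathbb Z+\mathbb Z\tau_X).$$
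In type IIB string theory on $X$, the number $\tau_X$ is the coupling constant of the graviphoton, and $\theta=2\pi\operatorname{Re}\tau_X$ is its $\theta$-angle. Cecotti and Vafa [CV] conjectured that $j(\tau_X)$ is real for every rigid Calabi–Yau threefold. In other words, $\theta$ should be $0$ or $\pi$ in a suitable basis of $\Lambda$. See [BEKK] for a later discussion.

Their evidence was that all of the more than fifty examples known to them are defined over real fields. The period computations in [Mo], [CvS], [Ch] and [Do] also concern varieties with real birational models. Cynk, Schütt and van Straten [CSvS] study a rigid double octic over $\mathbb Q(\sqrt{-3})$, whose Galois representation comes from a twist of a classical modular form. To our knowledge, no example with non-real $j(\tau_X)$ has been given.

We show that the conjecture is false. We construct a rigid Calabi–Yau threefold with
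$$|\tau_X-(0.094+0.839\,i)|<0.07,$$
and $j$ takes no real value on this disc (Theorem 5.1).

The example is a variant of Schoen's fibre products [Sc]. We take an elliptic surface with singular fibres $I_1,I_6,II,III$. It belongs to Herfurtner's list [H] and corresponds to a subgroup of index $7$ in the modular group. We divide its fibre square by a cyclic group of order $6$; the analogous quotients by $\pm1$ were used by Livné and Yui [LY]. The periods are integrals of a cusp form of weight $4$, as in Shokurov's work on Kuga varieties [Sh]. The only numerical step is the summation of six terms of a series, with an explicit bound for the remainder.

In Section 1 we introduce the group and the cusp form. In Sections 2 and 3 we construct the threefold and prove that it is rigid. In Section 4 we find two periods and bound the area of $\mathbb C/\Lambda$ from below. The main theorem is proved in Section 5. Section 6 contains an application to real structures and some remarks.

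## §1. A subgroup of index 7 and its cusp form

Put
$$\zeta=e^{\pi i/3},\qquad \mathcal O=\mathbb Z[\zeta],\qquad \varpi=1+2\zeta=2+\sqrt{-3},\qquad \mathfrak p=\varpi\mathcal O .$$
Then $\mathcal O/\mathfrak p=\mathbb F_7$ and $\zeta\equiv3$, so the sixth roots of unity represent the nonzero classes.

Let $\mathbb H$ be the upper half-plane, $q=e^{2\pi i\tau}$, and $\eta$ the Dedekind function. Define
$$z(\tau)=\kappa\,\frac{\pi i}{3}\int_{i\infty}^{\tau}\eta^4\,d\tau=\kappa\Big(q^{1/6}-\frac47q^{7/6}+\dots\Big),$$
where $\kappa>0$ is chosen so that $z(i)=1/2$. The transformation law of $\eta$ gives
$$z(\tau+1)=\zeta z(\tau),\qquad z(-1/\tau)=1-z(\tau). \tag{1.1}$$
These formulas define an epimorphism of $PSL_2(\mathbb Z)$ onto the group of affine maps $z\mapsto uz+\lambda$ with $u^6=1$, $\lambda\in\mathcal O$.

The preimage of the translations is the commutator subgroup. Its modular curve has genus $1$ and one cusp. On this curve $dz$ is a holomorphic differential with period lattice $\mathcal O$. So $z$ identifies the curve with $\mathbb C/\mathcal O$ and the cusp with $0$. In particular,
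$$z(\tau)\notin\mathcal O\quad\text{for }\tau\in\mathbb H. \tag{1.2}$$

Let $\Gamma\subset PSL_2(\mathbb Z)$ consist of the elements whose affine map fixes the class of $-1$ in $\mathcal O/\mathfrak p$.

**Lemma 1.1.** *The group $\Gamma$ has index $7$ and genus $0$. It has one elliptic point of order $2$, one of order $3$, and two cusps. The cusp $\infty$ has width $6$, and the other cusp has width $1$.*

*Proof.* The action on $\mathbb F_7$ is transitive. The element $\tau\mapsto\tau+1$ acts as multiplication by $3$, with orbits $\{0\}$ and $\mathbb F_7^*$. Elements of order $2$ and $3$ act with nontrivial linear part, so each has exactly one fixed point. The genus follows from the Riemann–Hurwitz formula. $\square$

Let $\wp$ be the Weierstrass function of the lattice $\mathfrak p$. It satisfies $\wp(\zeta w)=\zeta^{-2}\wp(w)$. The elliptic function $\wp^3-\wp(1)^3$ has order $6$ and vanishes at the six points $\zeta^m$. Hence these zeros are simple and there are no others. Put
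$$\varphi(w)=\frac{3\wp(1)\wp'(1)\,\wp(w)}{\wp(w)^3-\wp(1)^3}.$$
Then $\varphi(\zeta w)=\zeta^{-2}\varphi(w)$. The poles of $\varphi$ are simple and lie in $\mathcal O$. The residue at $\lambda\in\mathcal O$ is
$$\chi(\lambda)=\zeta^{-m}\ \text{ if }\lambda\equiv\zeta^m \pmod{\mathfrak p},\qquad \chi(\lambda)=0\ \text{ if }\lambda\in\mathfrak p .$$

**Lemma 1.2.** *The function $f(\tau)=\varphi(1+z(\tau))\,z'(\tau)^2$ is a cusp form of weight $4$ for $\Gamma$.*

*Proof.* It is holomorphic by (1.2). The group $\Gamma$ acts on $w=1+z$ by maps $w\mapsto uw+\lambda$ with $\lambda\in\mathfrak p$, and these preserve $\varphi(w)\,dw^2$. Any $PSL_2(\mathbb Z)$-translate of $f$ has the form $u^2\varphi(\lambda+uz)\,z'^2$ with $\lambda\in\mathcal O$, which is $O(q^{1/6})$. $\square$

## §2. Collinear triples on a Weierstrass fibration

Let $B\simeq\mathbb P^1$ be the compactification of $\Gamma\backslash\mathbb H$. Denote by $t_1,t_6$ the cusps of width $1,6$, and by $t_{II},t_{III}$ the elliptic points of order $3,2$. Let $U$ be the complement of these four points.

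By Lemma 1.1, there are binary forms $P_2,P_3$ of degrees $2,3$ and linear forms $\ell,m$, vanishing at $t_{II},t_{III}$ respectively, such that
$$j=1728\,P_2^3\ell/\Delta,\qquad \Delta=P_2^3\ell-P_3^2m,\qquad \operatorname{div}\Delta=t_1+6t_6 .$$
Let $S\to B$ be the Weierstrass fibration
$$y^2=x^3-3P_2\ell m\,x+2P_3\ell m^2 .$$
Its coefficients have degrees $4$ and $6$, its $j$-invariant is $j$, and its discriminant is a constant multiple of $\ell^2m^3\Delta$. So its singular fibres have Kodaira types $I_1,I_6,II,III$, at $t_1,t_6,t_{II},t_{III}$ respectively. We do not resolve $S$, so all its fibres are irreducible plane cubics.

Let $Q\to B$ be the bundle of lines in the planes of these cubics. Let $F\to Q$ be the scheme of orderings $(p_1,p_2,p_3)$ of the intersection of a line with the cubic. Locally, $F$ is defined by equating a monic cubic polynomial to $\prod(x-x_i)$. Thus $F\to Q$ is finite and flat of degree $6$, and $F$ is a projective local complete intersection. For $t\in U$,
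$$F_t=\{p_1+p_2+p_3=0\}\simeq S_t\times S_t .$$

The cyclic permutation $\sigma$ of the three points and the involution $\iota:(p_i)\mapsto(-p_i)$ generate a group $G\simeq\mathbb Z/6$ acting on $F$. On $S_t\times S_t$ it acts through $SL_2(\mathbb Z)$, and a generator has eigenvalues $\zeta^{\pm1}$.

**Lemma 2.1.**

*(i) $F$ is normal, and the form $\Omega=dt\wedge\frac{dx}{y}(p_1)\wedge\frac{dx}{y}(p_2)$ is a $G$-invariant generator of its canonical sheaf.*

*(ii) Each of the four special fibres of $F$ is irreducible and rational. A nontrivial element of $G$ fixes only finitely many of its points.*

*Proof.* Let $S^{sm}$ be the smooth locus of $S\to B$. The lines that avoid the singular points of the cubics give an open subset $S^{sm}\times_BS^{sm}\subset F$. Its special fibres are $\mathbb G_m^2$ or $\mathbb G_a^2$.

If $o$ is the singular point of a cubic, the rest of the fibre consists of the triples $(o,o,p)$ in some order. These form three curves $C_1,C_2,C_3$, each parametrized by the pencil of lines through $o$. Hence the special fibres are irreducible and rational. Also $F$ is regular in codimension one, and so is normal.

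The relative dualizing sheaf of $S$ is the pull-back of $\mathcal O_B(1)$, and $K_B=\mathcal O_B(-2)$. So $\Omega$ has neither zeros nor poles on $S^{sm}\times_BS^{sm}$. It is invariant because $G\subset SL_2(\mathbb Z)$.

For $g\ne1$ in $G$ we have $\det(1-g)\neq0$, so $g$ has finitely many fixed points on $\mathbb G_m^2$ and $\mathbb G_a^2$. Finally, $\sigma$ permutes the $C_i$ cyclically, and $\iota$ acts nontrivially on each of them. $\square$

**Lemma 2.2.**

*(i) Over $t_n$, $n=1,6$, the map $F\to B$ is given near each point of $\bigcup C_i$ by one of the analytic equations $t^n=w_1w_2$ or $t^n=w_1w_2w_3$ in $\mathbb C^4$. The first holds at the general point of $C_i$, and the branches $w_1=0$, $w_2=0$ are not interchanged by monodromy along $C_i$.*

*(ii) Over $t_{II}$, the threefold $F$ has exactly one singular point. Near it, $F$ is isomorphic to $\{uv=ab\}\subset\mathbb C^4$, with*
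$$\sigma(u,v,a,b)=(\zeta^2u,\zeta^{-2}v,a,b),\qquad \iota(u,v,a,b)=(u,v,-a,-b).$$

*Proof.* After local changes of the Weierstrass coordinates and of $t$, the surface $S$ is
$$y^2=x^3+x^2+t^n\ \text{ near }t_n,\qquad y^2=x^3+\beta(t)x+t,\ \ \beta(0)=0,\ \text{ near }t_{II}.$$
The case $n=6$ follows from the case $n=1$ by base change. In the two remaining cases $S$ is, near $o$, the graph of a function $t=h(x,y)$ with a critical point at $o$.

First consider a line through $o$ that is not in the tangent cone. Choose linear coordinates in which this line is $x=0$ and the quadratic part of $h$ is $y^2-x^2$ (node) or $y^2$ (cusp). Nearby lines are $x=ay+b$, and $F$ is the hypersurface
$$\frac{h(ay_1+b,y_1)-h(ay_2+b,y_2)}{y_1-y_2}=0 .$$
The linear term is $y_1+y_2$, so $F$ is smooth. In the nodal case $t$ is critical along the curve $y_1=y_2=b=0$, with transversal quadratic part $y_1^2-b^2$. The Morse lemma with parameters gives $t=w_1w_2$. The two branches are distinguished by the branch of the nodal cubic on which $p_1$ lies, so they are not interchanged.

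Now consider a line of the tangent cone. Write nearby lines as $y=ax+b$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the abscissas $x_1,x_2,x_3$ of the three points.

For the node, the equations of $F$ are
$$e_1=a^2-1,\qquad e_2=-2ab,\qquad t=b^2-e_3,$$
with $a$ near $\pm1$. So $x_1,x_2,x_3$ are local coordinates. Since $e_2^2=\sum_{i<j}x_i^2x_j^2+2e_1e_3$, the function $t$ is a unit times $e_3+c\sum_{i<j} x_i^2x_j^2$, with $c$ holomorphic. Solve $d=c\,(1+d^2\sum x_i^2+d^3e_3)$ for a holomorphic function $d$. The identity
$$(x_1+dx_2x_3)(x_2+dx_1x_3)(x_3+dx_1x_2)=e_3\Big(1+d^2\sum x_i^2+d^3e_3\Big)+d\sum_{i<j} x_i^2x_j^2$$
then shows that $t=w_1w_2w_3$ in suitable coordinates.

For the cusp, the equations are
$$e_1=a^2,\qquad e_2=\beta(t)-2ab,\qquad t=b^2-e_3 .$$
Let $u,v$ be the two forms $x_1+\zeta^{\pm2}x_2+\zeta^{\mp2}x_3$, so that $uv=e_1^2-3e_2$. Then $F$ is the hypersurface
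$$uv=a^4+6ab-3\beta(b^2-e_3)$$
in the space with coordinates $u,v,a,b$, on which $G$ acts as stated. The equation is invariant, and its quadratic part $uv-6ab+3\beta'(0)b^2$ is nondegenerate. The equivariant Morse lemma finishes the proof. $\square$

## §3. A rigid Calabi–Yau threefold

Over $B\setminus\{t_{III}\}$ put $Y=F/G$. Near $t_{III}$ we use another model.

Take an affine coordinate $t$ vanishing at $t_{III}$, and substitute $t=s^4$, $x=s^2x'$, $y=s^3y'$. Over the preimage of a Zariski neighbourhood of $t_{III}$ this gives a smooth elliptic fibration $S'$. The group $\mu_4$ acts on it by
$$(s,x',y')\mapsto(is,-x',iy').$$
Let $F'$ be the fibre square of $S'$. Away from $t_{III}$ the quotient $F'/(G\times\mu_4)$ coincides with $F/G$. Gluing the two, we obtain a normal variety $Y$, proper over $B$.

Let $y_0\in Y$ be the image of the singular point in Lemma 2.2(ii). By a *Gorenstein quotient singularity* we mean a germ $\mathbb C^3/H$ with $H\subset SL_3(\mathbb C)$ finite.

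**Lemma 3.1.** *$Y$ is projective, and $\Omega$ generates its canonical sheaf. There is a projective crepant birational morphism $Y'\to Y$, which is an isomorphism outside $y_0$, such that $Y'$ has only Gorenstein quotient singularities.*

*Proof.* Consider the invariant divisor $\sum_i\{p_i=0\}$. It is relatively ample on $F'$. It is also relatively ample on $F$, being the pull-back of a relative hyperplane of $Q$. So its image in $Y$ is $\mathbb Q$-Cartier and ample over $B$, and $Y$ is projective.

On $F'$ we have
$$\Omega=4s\,ds\wedge\frac{dx'}{y'}(p_1)\wedge\frac{dx'}{y'}(p_2).$$
The element $(\iota,-1)\in G\times\mu_4$ changes the sign of $s$ and fixes the other coordinates. The quotient by it is smooth, and $\Omega$ descends to a nowhere vanishing form there. The remaining group preserves $\Omega$. Hence $Y$ has Gorenstein quotient singularities over $t_{III}$.

The singularities in Lemma 2.2(i) are quotient singularities, and so are their quotients by finite groups. Since $G$ preserves the generator $\Omega$, this form generates the canonical sheaf of $F/G$. So all singularities of $Y\setminus\{y_0\}$ are Gorenstein quotient singularities.

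The variety $uv=ab$ is toric, and its cone is the cone over a square at height one. The group $G$ acts through the torus, so the quotient corresponds to the same cone in a larger lattice. By Lemma 2.2(ii), this lattice contains the monomial valuation with values
$$\big(\tfrac13,\tfrac23,\tfrac12,\tfrac12\big)\quad\text{on}\quad(u,v,a,b).$$
This is an interior point of the square. The star subdivision at this point is crepant, and it is the blow-up of an ideal cosupported at $y_0$. Its four cones are simplicial, so it gives the required $Y'$. $\square$

The next lemma is a global form of the theorem of Bridgeland, King and Reid; compare [CT]. We include the argument because we need projectivity.

**Lemma 3.2.** *A projective threefold with Gorenstein quotient singularities has a projective crepant resolution.*

*Proof.* Locally the threefold is $M/H$, where $M\subset\mathbb C^3$ is a ball. By [BKR], the Hilbert scheme of $H$-clusters in $M$ is a crepant resolution of $M/H$. The germ of the cover $M$ is determined by that of $M/H$. Near the image of a point $x\in M$, the $H$-clusters are induced from clusters for the stabilizer of $x$. Hence the local resolutions glue.

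Let $\mathcal R$ be the tautological sheaf of algebras, of rank $|H|$. The Hilbert scheme is closed in a relative Grassmannian, so $\det\mathcal R$ is relatively ample. The discriminant of $\mathcal R$ is a section of $(\det\mathcal R)^{-2}$; let $D_H$ be its divisor. The $\mathbb Q$-divisors $D_H/|H|$ are compatible with induction. They therefore glue to a $\mathbb Q$-divisor whose negative is relatively ample. $\square$

From now on, $X$ is a projective crepant resolution of $Y'$. Over $U$ it is a smooth family of K3 surfaces, namely the minimal resolutions of $(S_t\times S_t)/G$.

**Proposition 3.1.** *$X$ is a Calabi–Yau threefold.*

*Proof.* The form $\Omega$ has no zeros on $X$. Since K3 surfaces are simply connected, $\pi_1(X)$ is a quotient of $\pi_1(U)$. The latter is generated by loops around $t_1,t_6,t_{II}$. By Lemma 2.1 and its proof, each of these three fibres has a component of multiplicity one. So the three loops are trivial in $\pi_1(X)$. $\square$

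Let $Z\subset X$ be the union of the four special fibres and of the exceptional divisors of $X\to Y$.

**Lemma 3.3.** *A resolution of any component of $Z$ has $b_1=0$.*

*Proof.* We distinguish the components by their images in $Y$.

*Fibres of $Y$.* Three of them are quotients of rational surfaces. The fourth is the quotient of an abelian surface by a group containing $-1$.

*Points.* Crepant divisors over the toric point $y_0$ are toric. By [IR], every crepant divisor over $\mathbb C^3/H$ is dominated by the exceptional divisor of a weighted blow-up of $\mathbb C^3$. When the centre is a point, the latter is a weighted projective plane.

*Curves in fibres.* An element of $G\times\mu_4$ acts on the central fibre of $F'$ with eigenvalues $i^k\zeta^{l}$ and $i^k\zeta^{-l}$. If one of them equals $1$, so does the other. Hence the fibre over $t_{III}$ contains no curve of singularities of $Y$.

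By Lemmas 2.1 and 2.2, the only such curve in the other fibres is the image of the $C_i$ over $t_6$. Along it $Y$ has a transversal $A_5$-singularity without monodromy. So the exceptional divisors are ruled over a rational curve.

*Horizontal curves.* The triples in $F_t$, $t\in U$, with nontrivial stabilizer are:

- $(0,0,0)$;
- $(p,p,p)$, with $p$ of order $3$;
- $(p,p,0)$ in some order, with $p$ of order $2$;
- the orderings of the three points of order $2$.

Modulo $G$ they form covers of $B$ of degrees $1,4,3,2$. The last three parametrize the subgroups of order $3$, the points of order $2$, and the cyclic orders of those points.

The local monodromies of $S$ are a primitive unipotent, the sixth power of one, an element of order $6$, and an element of order $4$. So the nontrivial cycles of the three covers are as follows.

| degree | $t_1$ | $t_6$ | $t_{II}$ | $t_{III}$ |
|---|---|---|---|---|
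| 4 | (3) | none | (3) | (2,2) |
| 3 | (2) | none | (3) | (2) |
| 2 | (2) | none | none | (2) |

Each cover is connected, and has genus $0$ by the Riemann–Hurwitz formula. The exceptional curves over a singular point of $F_t/G$ are labelled by the nontrivial elements of its stabilizer. Monodromy commutes with $G$, so it preserves these labels. Thus the exceptional divisors are again ruled over rational curves. $\square$

**Proposition 3.2.** *$X$ is rigid.*

*Proof.* We use cohomology with rational coefficients. By [D, II, 3.2.17 and III, 8.2.8], the restriction map $H^3(X)\to H^3(X\setminus Z)$ has image $W_3$. Its kernel is the Gysin image of $H^1$ of the resolved components of $Z$. So Lemma 3.3 gives
$$H^3(X)\simeq W_3H^3(X\setminus Z)=W_3H^3(F_U\setminus C)^G,$$
where $C\subset F_U$ is the smooth curve of points with nontrivial stabilizer. The exact sequence
$$0\to H^3(F_U)\to H^3(F_U\setminus C)\to H^0(C)(-2)$$
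shows that this space equals $W_3H^3(F_U)^G$.

Let $V$ be the local system on $U$ with fibres $H^1(S_t)$. The $G$-invariant part of $H^3(F_t)$ is zero, and that of $H^2(F_t)$ is $\operatorname{Sym}^2V_t\oplus\mathbb Q(-1)$. Since $U$ is affine,
$$H^3(F_U)^G=H^1(U,\operatorname{Sym}^2V)\oplus H^1(U,\mathbb Q(-1)).$$
The second summand has weight $4$. By [Z], the weight $3$ part of the first is $H^1(B,e_*\operatorname{Sym}^2V)$, where $e:U\to B$ is the inclusion.

The system $\operatorname{Sym}^2V$ is irreducible of rank $3$, and each of its four local monodromies has a one-dimensional space of invariants. The Euler characteristic formula gives
$$b_3(X)=4\cdot(3-1)-2\cdot3=2.\qquad\square$$

## §4. Periods

Put $E_\tau=\mathbb C/(\mathbb Z+\mathbb Z\tau)$ and $A_\tau=E_\tau\times E_\tau$, with coordinates $z_1,z_2$. Locally over $U$ the family $S$ is isomorphic to $\{E_\tau\}$, uniquely up to sign. Since $-1\in G$, the variety $Y_U$ is the quotient by $\Gamma$ of the family $\{A_\tau/G\}$, taken over the complement of the elliptic points of $\Gamma$.

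The form $f(\tau)\,d\tau\wedge dz_1\wedge dz_2$ descends to $X\setminus Z$. It is square integrable because $f$ is a cusp form, so it extends holomorphically to $X$. We rescale $\Omega$ to be equal to this form, and let $\Lambda$ be its period lattice. Put $L=\pi/3$.

**Lemma 4.1.** *The area of $\mathbb C/\Lambda$ is greater than $1.38$.*

*Proof.* Write $\tau=x+iy$. The intersection form on $H_3(X,\mathbb Z)/\text{torsion}\simeq\mathbb Z^2$ is unimodular. Therefore
$$2\operatorname{area}(\mathbb C/\Lambda)=\Big|\int_X\Omega\wedge\bar\Omega\Big|=\frac86\int_{\Gamma\backslash\mathbb H}|f|^2y^2\,dx\,dy .$$
The strip $0\le x<6$, $y>1$ embeds in $\Gamma\backslash\mathbb H$. The expansion of $f$ begins with $-L^2\kappa\,q^{1/6}$, and $\kappa e^{-L}\ge z(i)=1/2$. By Parseval's formula,
$$\operatorname{area}(\mathbb C/\Lambda)\ge L^4\int_1^\infty e^{-2L(y-1)}y^2\,dy=\frac{L^3}2+\frac{L^2}2+\frac L4>1.38.\qquad\square$$

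Let $\mathcal P$ be the group of polynomials in $\mathbb Z[\tau]$ of degree at most $2$. For $g\tau=(a\tau+b)/(c\tau+d)$ put
$$(P|g)(\tau)=(c\tau+d)^2P(g\tau).$$

**Lemma 4.2.** *Suppose that $g_i\in\Gamma$ and $P_i\in\mathcal P$ satisfy $\sum_i(P_i|g_i-P_i)=0$. Then*
$$\frac16\sum_i\int_{\tau_0}^{g_i\tau_0}f(\tau)P_i(\tau)\,d\tau \tag{4.1}$$
*does not depend on $\tau_0$ and belongs to $\Lambda$.*

*Proof.* The derivative of (4.1) with respect to $\tau_0$ vanishes by the hypothesis. Take $\tau_0$ over a point of $U$. Put $A=A_{\tau_0}$, and let $K$ be the minimal resolution of $A/G$. All homology groups below have integer coefficients.

Integrating $dz_1\wedge dz_2$ over the parallel transports of a class $\xi\in H_2(K)$ gives a polynomial $\operatorname{per}\xi\in\mathcal P\otimes\mathbb Q$. The map $\operatorname{per}$ is $\Gamma$-equivariant.

Suppose that classes $\xi_i\in H_2(K)$ satisfy $\sum(\xi_i|g_i-\xi_i)=0$. Transport $\xi_i$ from $\tau_0$ to $g_i\tau_0$, and close up the resulting $3$-chain inside the fibre $K$. This gives a $3$-cycle of $X$ with period $\sum\int_{\tau_0}^{g_i\tau_0}f\operatorname{per}\xi_i\,d\tau$. So it suffices to lift the given relation among the $P_i/6$ to $H_2(K)$, allowing extra terms with zero period.

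Let $R\subset H_2(K)$ be spanned by the exceptional curves. It is a permutation module for $\Gamma$, and $H_2(K)/R=H_2(A/G)$.

*Step 1: the image of $\operatorname{per}$ contains $\frac16\mathcal P$.* For a primitive $\gamma\in\mathbb Z+\mathbb Z\tau$, the torus $(\mathbb R\gamma/\mathbb Z\gamma)^2\subset A$ is $G$-invariant. The group $G$ acts on it effectively and preserves its orientation. So the quotient is a $2$-cycle in $A/G$ with period $\gamma^2/6$.

In the same way, the quotient of $\mathbb R/\mathbb Z\times\mathbb R\tau/\mathbb Z\tau$ by $\pm1$ gives a cycle with period $\tau/2$. The polynomials $1/6$, $\tau^2/6$, $(\tau+1)^2/6$ and $\tau/2$ generate $\frac16\mathcal P$.

*Step 2: the torsion of $H_2(A/G)$ has a $\Gamma$-invariant complement.* Let $W\subset A/G$ be the complement of small conical neighbourhoods of the singular points. By Lefschetz duality, $H_2(A/G)=H^2(W)$.

We have $\pi_1(W)=\mathbb Z^4\rtimes G$. For a generator $g$ of $G$, the map $1-g$ is invertible on $\mathbb Z^4$, so $H_1(W)=G$. Hence the inclusion of the link $S^3/G$ of the origin induces an isomorphism on $H_1$. Consequently the restriction
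$$H^2(W)\to H^2(S^3/G)\simeq\mathbb Z/6$$
maps the torsion subgroup isomorphically onto the target. Its kernel $H'$ is the required complement.

*Step 3: lifting.* Let $M\subset H_2(K)$ consist of the classes with image in $H'$ and period in $\frac16\mathcal P$. By Steps 1 and 2 there is an exact sequence of $\Gamma$-modules
$$0\to N\to M\xrightarrow{\ 6\operatorname{per}\ }\mathcal P\to0 .$$
Over $\mathbb Q$, the module $H_2(K)$ is the direct sum of $R$, a trivial module of rank one, and $\mathcal P$. So the sequence splits over $\mathbb Q$, and $N/R\simeq\mathbb Z$ with trivial action.

Consider the exact sequence of coinvariants
$$R_\Gamma\to N_\Gamma\to\mathbb Z\to0 .$$
The group $R_\Gamma$ is free. The first map is injective over $\mathbb Q$, hence injective. Thus $N_\Gamma$ is torsion-free.

Now lift $P_i$ to $\xi_i\in M$. The element $\nu=\sum(\xi_i|g_i-\xi_i)$ lies in $N$. By the rational splitting, its class in $N_\Gamma$ is torsion, hence zero. So $-\nu=\sum(\nu_k|h_k-\nu_k)$ for some $\nu_k\in N$ and $h_k\in\Gamma$. These are the required extra terms. $\square$

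For an integer $j$ put
$$N_j=-\int_{j+i}^{j+i\infty}f(\tau)\,(j-\tau)\,d\tau .$$

**Proposition 4.1.** *If $\zeta^k(1+\zeta^{-j})\equiv-1\pmod{\mathfrak p}$, then $N_j+N_k\in\Lambda$. In particular, $\Lambda$ contains*
$$\Pi_1=N_0+N_1\qquad\text{and}\qquad\Pi_2=-(N_2+N_4).$$

*Proof.* Let $g\tau=k-1/(\tau-j)$. By (1.1), its affine map is $z\mapsto\zeta^k(1-\zeta^{-j}z)$, so $g\in\Gamma$. Let $h\tau=\tau+6$, and put
$$P=6(\tau-k),\qquad P'=\tau^2-(6+j+k)\tau .$$
Then $P|g=-6(\tau-j)$, and
$$P|g-P=-12\tau+6(j+k)=-(P'|h-P').$$
Apply Lemma 4.2 with $\tau_0=j+iy$, and let $y\to\infty$. The integral involving $P'$ tends to zero. Hence $\Lambda$ contains
$$\int_{k+i\infty}^{k}f(\tau)(\tau-k)\,d\tau .$$
The part of this integral from $k+i\infty$ to $k+i$ is $-N_k$. The substitution $g$ turns the remaining part into $-N_j$.

Since $\zeta\equiv3$, the congruence holds for $(j,k)=(0,1)$ and $(2,4)$. $\square$

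## §5. Non-reality of the intermediate Jacobian

Write
$$\varphi(1+\varepsilon)=\sum_{k\ge1}c_k\varepsilon^{k-2},\qquad 0<|\varepsilon|<1 .$$
The function $r(y)=z(iy)$ decreases from $1/2$ to $0$ on $[1,\infty)$, and $z(j+iy)=\zeta^jr(y)$. Therefore
$$N_j=\sum_{k\ge1}c_k\mu_k\,\zeta^{jk},\qquad \mu_k=\int_1^\infty r^{k-2}\,r'^2\,y\,dy . \tag{5.1}$$

**Lemma 5.1.** *Put $m_k=2^{-k}(L/k+1/k^2)$. Then $|\mu_k-m_k|<0.0035\cdot2^{-k}$ for $1\le k\le6$, and $\sum_{k\ge7}\mu_k<0.00268$.*

*Proof.* Here $q=e^{-6Ly}\le e^{-2\pi}<0.001868$. Write
$$r=\kappa e^{-Ly}\alpha(y),\qquad r'=-L\kappa e^{-Ly}\beta(y),$$
so that $\beta=\prod(1-q^n)^4$. This function is increasing in $y$ and satisfies $1-4q\le\beta\le1$. Integration gives
$$\max(\beta,\,1-4q/7)\le\alpha\le1 .$$
Since $r(1)=1/2$, it follows that $1\le2\kappa e^{-L}<1.0011$.

The integrand of $\mu_k$ is $L^2\kappa^ke^{-kLy}\alpha^{k-2}\beta^2y$. The factor $\alpha^{k-2}\beta^2$ is at most $1$ for all $k\ge1$, and at least $1-11q$ for $k\le6$. Hence $\mu_k\le1.0011^km_k$ for all $k$, and
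$$\mu_k\ge m_k-11e^{-2\pi}\,2^{-k}\Big(\frac L7+\frac1{49}\Big)\qquad(k\le6).$$
This gives the first assertion.

Since $r\le 1/2$, we have $\mu_{k+1}\le\mu_k/2$. Also $\mu_7\le1.0011^7m_7<0.00134$. This gives the second. $\square$

**Lemma 5.2.** *Put $u_2=\wp(1)$ and $u_3=-\wp'(1)/2$. Then*
$$c_1=1,\qquad c_2=\frac{3u_2^2}{2u_3},\qquad c_3=(-2+\sqrt{-3})\,u_2,$$
$$c_4=(-2+\sqrt{-3})\,u_3,\qquad c_5=\frac{5+\sqrt{-3}}2\,u_2^2,\qquad c_6=u_2u_3 .$$
*Moreover, $|c_k|<5.38$ for $k\ge7$.*

*Proof.* From the definition of $\varphi$,
$$\varphi(1+\varepsilon)=\frac{\wp'(1)}{\wp(1+\varepsilon)-\wp(1)}+O(\varepsilon).$$
Together with $\wp''=6\wp^2$, this gives $c_1$ and $c_2$.

Let $\mathcal Z$ be the Weierstrass zeta function of $\mathfrak p$. Comparing residues, we get
$$\varphi(1+\varepsilon)=\text{const}+\mathcal Z(\varepsilon)-\sum_{j=0}^5\chi(1+\zeta^j)\,\zeta^{-j}\mathcal Z(1-\zeta^{-j}\varepsilon).$$
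For $j=0,\dots,5$ the values $\chi(1+\zeta^j)$ are $\zeta^4,\zeta^2,\zeta^5,0,\zeta,\zeta^3$. Further, $\mathcal Z(\varepsilon)=\varepsilon^{-1}+O(\varepsilon^5)$, and
$$\mathcal Z(1-\varepsilon)=\mathcal Z(1)+u_2\varepsilon+u_3\varepsilon^2+u_2^2\varepsilon^3+u_2u_3\varepsilon^4+\dots$$
This gives $c_3,\dots,c_6$.

For $k\ge7$ the same decomposition gives
$$c_k=-\sum_{\nu\in\mathcal O\setminus0}\chi(1+\nu)\,\nu^{1-k}.$$
The term $\nu=-1$ vanishes, and $\sum_{\nu\ne0}|\nu|^{-6}=6.3758\ldots$ The bound follows. $\square$

**Lemma 5.3.** *We have*
$$|\Pi_1-(1.649+1.184\,i)|<0.04,\qquad|\Pi_2-(1.472-0.046\,i)|<0.04 .$$

*Proof.* Recall the classical value $\sum_{\nu\in\mathcal O\setminus0}\nu^{-6}=5.8630\ldots$ Since $\varpi^6=-143-180\sqrt{-3}$, we have
$$\wp(w)=w^{-2}+\rho w^4+\frac{\rho^2}{13}w^{10}+\dots,\qquad \rho=5\varpi^{-6}\sum\nu^{-6}\approx-0.03563+0.07768\,i .$$
The coefficient of $w^{6n-2}$ has absolute value at most $6.4\,(6n-1)\,343^{-n}$. So the omitted terms contribute less than $3\cdot10^{-5}$ to $u_2$ and $u_3$, and
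$$u_2\approx0.9640+0.0773\,i,\qquad u_3\approx1.0731-0.1532\,i .$$
Lemma 5.2 now gives the following rounded values.

| $k$ | $c_k$ | $m_k$ | $c_km_k$ |
|---|---|---|---|
| 1 | $1$ | $1.02360$ | $1.0236$ |
| 2 | $1.236+0.385\,i$ | $0.19340$ | $0.2390+0.0744\,i$ |
| 3 | $-2.062+1.515\,i$ | $0.05752$ | $-0.1186+0.0872\,i$ |
| 4 | $-1.881+2.165\,i$ | $0.02027$ | $-0.0381+0.0439\,i$ |
| 5 | $2.179+1.172\,i$ | $0.00779$ | $0.0170+0.0091\,i$ |
| 6 | $1.046-0.065\,i$ | $0.00316$ | $0.0033-0.0002\,i$ |

By (5.1),
$$\Pi_1=\sum_k(1+\zeta^k)\,c_k\mu_k,\qquad \Pi_2=-\sum_k2\cos\frac{2\pi k}3\,c_k\mu_k .$$
Keep the first six terms and replace $\mu_k$ by $m_k$. The resulting sums are within $0.001$ of $1.649+1.184\,i$ and $1.472-0.046\,i$.

The table gives $\sum_{k\le6}2^{-k}|c_k|<1.42$. By Lemmas 5.1 and 5.2, the error made in each sum is less than
$$2\,(0.0035\cdot1.42+5.38\cdot0.00268)<0.039.\qquad\square$$

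**Theorem 5.1.** *The variety $X$ is a rigid Calabi–Yau threefold, and $J(X)\simeq\mathbb C/(\mathbb Z+\mathbb Z\tau_X)$ with*
$$|\tau_X-(0.094+0.839\,i)|<0.07 . \tag{5.2}$$
*The number $j(\tau_X)$ is not real.*

*Proof.* The first assertion is Propositions 3.1 and 3.2. By Lemma 5.3,
$$|\Pi_1-(1.094+0.839\,i)\,\Pi_2|<0.097,\qquad 1.43<|\Pi_2|<1.52 .$$
So $\tau_X=\Pi_1/\Pi_2-1$ satisfies (5.2).

By Proposition 4.1, $\mathbb Z\Pi_1+\mathbb Z\Pi_2$ is a sublattice of $\Lambda$. The area of its fundamental parallelogram is
$$|\Pi_2|^2\operatorname{Im}\tau_X<1.52^2\cdot0.91<2\cdot1.38 .$$
By Lemma 4.1 its index is less than $2$. Hence $\Lambda=\mathbb Z\Pi_1+\mathbb Z\Pi_2$.

From (5.2) we get $\operatorname{Re}\tau_X>0$, $|\tau_X|<1$ and $|\tau_X-1|>1$. For $\tau'=-1/\tau_X$ these inequalities read
$$-\tfrac12<\operatorname{Re}\tau'<0,\qquad|\tau'|>1 .$$
In the standard fundamental domain, $j$ is real only on the boundary and on the imaginary axis. Therefore $j(\tau_X)=j(\tau')\notin\mathbb R$. $\square$

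## §6. Real structures and remarks

**A.** Kharlamov and Kulikov [KK] used rigidity to obtain deformation classes of surfaces of general type that contain no real variety. Their passage from a single rigid variety to its deformation class applies to $X$ as well. Let $\bar X$ denote the complex conjugate of $X$.

**Corollary 6.1.** *$X$ is not birational to $\bar X$, and hence not to any variety defined over $\mathbb R$. In a smooth family of Calabi–Yau threefolds over a connected base that contains $X$, no fibre has an anti-holomorphic automorphism.*

*Proof.* A birational morphism of smooth projective threefolds is surjective on integral $H_3$. So the period lattice, up to scaling, is a birational invariant. The lattice of $\bar X$ is $\bar\Lambda$, and its $j$-invariant is $\overline{j(\tau_X)}\ne j(\tau_X)$.

Every fibre of the family has $b_3=2$ and so is rigid. Hence all fibres are isomorphic to $X$. An anti-holomorphic automorphism would give $X\simeq\bar X$. $\square$

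**B.** In the standard fundamental domain, (5.2) gives
$$0.03<|\theta|/2\pi<0.24 .$$
The six-term approximation is $\tau'\approx-0.13+1.18\,i$. The threefolds $X$ and $\bar X$ have opposite $\theta$-angles.

**C.** Proposition 4.1 provides a check on the arithmetic which is not used in the proof. Its congruence also holds for $(j,k)=(5,5)$, so $2N_5$ must be an integral combination of $\Pi_1$ and $\Pi_2$. The six-term sums give
$$2N_5\approx1.121-2.507\,i,\qquad 3\Pi_2-2\Pi_1\approx1.117-2.508\,i .$$

**D.** The choice of a group of order $6$ is dictated by the fibre of type $II$. Dividing the node in Lemma 2.2(ii) by $\sigma$ alone or by $\iota$ alone gives a polygon without interior lattice points. The blow-up in Lemma 3.1, which is what makes our resolution projective, would then be unavailable.

## References

[BEKK] K. Bönisch, M. Elmi, A.-K. Kashani-Poor, A. Klemm, *Time reversal and CP invariance in Calabi–Yau compactifications*, arXiv:2204.06506.

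[BKR] T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001), 535–554.

[Ch] T. Chmiel, *Computing period integrals of rigid double octic Calabi–Yau threefolds with Picard–Fuchs operator*, arXiv:1910.05218.

[CSvS] S. Cynk, M. Schütt, D. van Straten, *Hilbert modularity of some double octic Calabi–Yau threefolds*, arXiv:1810.04495.

[CT] J.-C. Chen, H.-H. Tseng, *A note on derived McKay correspondence*, arXiv:math/0609737.

[CV] S. Cecotti, C. Vafa, *Theta-problem and the string swampland*, arXiv:1808.03483.

[CvS] S. Cynk, D. van Straten, *Periods of rigid double octic Calabi–Yau threefolds*, Ann. Polon. Math. 123 (2019), 243–258.

[D] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971), 5–57, and 44 (1974), 5–77.

[Do] A. Đonlagić, *Numerical calculation of periods on Schoen's class of Calabi–Yau threefolds*, arXiv:2504.09383.

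[H] S. Herfurtner, *Elliptic surfaces with four singular fibres*, Math. Ann. 291 (1991), 319–342.

[IR] Y. Ito, M. Reid, *The McKay correspondence for finite subgroups of* $SL(3,\mathbb C)$, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221–240.

[KK] V. Kharlamov, Vik. S. Kulikov, *On real structures of rigid surfaces*, Izv. Math. 66 (2002), 133–150.

[LY] R. Livné, N. Yui, *The modularity of certain non-rigid Calabi–Yau threefolds*, arXiv:math/0304497.

[Mo] A. Molnar, *Arithmetic and intermediate Jacobians of some rigid Calabi–Yau threefolds*, arXiv:1502.02778.

[Sc] C. Schoen, *On fiber products of rational elliptic surfaces with section*, Math. Z. 197 (1988), 177–199.

[Sh] V. V. Shokurov, *The study of the homology of Kuga varieties*, Math. USSR Izv. 16 (1981), 399–418.

[Z] S. Zucker, *Hodge theory with degenerating coefficients:* $L_2$ *cohomology in the Poincaré metric*, Ann. of Math. 109 (1979), 415–476.
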